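\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\crit}{cr}

\title{A short proof of Dougherty's theorem on finite left-distributive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dougherty's computations of critical points in an algebra of elementary embeddings rest on a structure theorem for the finite left-distributive algebras known as Laver tables. The theorem describes how the subalgebra generated by a number changes when a block of binary digits is filled in. We give a short proof of the full theorem which uses only the distributive law, reduction modulo powers of~$2$, and the periodicity of rows. We then deduce his two theorems on critical points.
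\end{abstract}

\maketitle

\section{Introduction}

For each $n$, the set $\{1,\dots,2^n\}$ carries exactly one operation which satisfies the left distributive law $a*(b*c)=(a*b)*(a*c)$ and the rule $a*1\equiv a+1\pmod{2^n}$. Laver~\cite{Laver} found these algebras $A_n$ as quotients of the algebra generated by a nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$. Their rows are periodic, and the period lengths record how the embeddings move critical points.

Dougherty~\cite{DoI} obtained lower bounds on the number of critical points from arrays of embeddings. In~\cite{DoII} he found embeddings suitable for the first two columns of an optimal array. The central result of that paper is a structure theorem for the finite algebras \cite[Theorem~4.1]{DoII}, on which both his second column and his algorithm for computing in $A_{48}$ depend. Its proof has two stages. First the theorem on column~1 is proved, by a simultaneous induction on three statements about embeddings. Then comes an induction on the generator, which uses six further lemmas and compares two rows entry by entry through auxiliary isomorphisms.

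We prove the structure theorem from three short lemmas, with no preliminary work on critical points. The key step is a bound on period lengths in subalgebras which are unions of dyadic intervals. If $p$ were the least counterexample to this bound, then left multiplication by $p$ would embed a whole Laver table below~$p$, where the bound holds. The table would inherit a bound of the same kind for shorter intervals, and one explicit element shows that this is impossible.

Sections 2 and~3 contain the entire proof. Sections 4--6 recover the two column theorems \cite[Theorems 3.1 and~7.2]{DoII}. The first is now a direct corollary. For the second we follow Dougherty's plan, with some shortcuts.

Several ingredients come from~\cite{DoII}. The statements of Lemmas \ref{key}(b) and~\ref{shift} below are essentially his Lemmas 4.4 and~4.3, which he derives from the theorem in the course of his induction. The calculation with left powers in Lemma~\ref{split} and the device of deleting the leading bit occur in his Lemma~4.8. His proof of Theorem~3.1(b) also descends from an element to one of its left multiples. The new points are to apply minimality to all of these multiples at once, and to work in a subalgebra that may be twice as large as the one being computed. Dr\'apal~\cite{DrI,DrII} independently obtained results which overlap substantially with Dougherty's; see~\cite{Deh} for a survey, and Biane~\cite{Biane} for later work on rows of maximal period. The comparisons of proofs made here are with~\cite{DoII}.

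\section{The finite algebras}

This section collects the elementary facts that we need. Numerical variables range over nonnegative integers, and $1$ counts as a power of~$2$.

\subsection*{The backward form}
Let $B_n=\{0,\dots,2^n-1\}$, with the operation obtained from that of $A_n$ by the substitution $a\mapsto 2^n-a$. Each $B_n$ is a subalgebra of $B_{n+1}$, and their union is called $B_\infty$. From now on $*$ denotes the operation of $B_\infty$, which is written $\bar*$ in~\cite{DoII}. The following facts are part of the construction of the tables; see \cite[\S3]{DJ}, or \cite[\S3.4]{Biane} for this form. Nothing else is quoted in the proof of the structure theorem.

\begin{proposition}[Laver]\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $B_\infty$ is left-distributive, and $0*q=q$ for all $q$.
\item[(b)] Reduction modulo $2^n$ is a homomorphism from $B_\infty$ to $B_n$.
\item[(c)] For $p>0$, the sequence $p*0,\,p*1,\dots$ is periodic. Its period length $\pi(p)$ is a power of\/~$2$, and
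$$0=p*0<p*1<\dots<p*(\pi(p)-1)=p-1.$$
\end{enumerate}
\end{proposition}

Thus, for $p>0$, we have $\pi(p)\le p$ and $p*q<p$, and
\begin{equation}\label{ends}
p*q=0\iff \pi(p)\mid q,\qquad\quad p*q=p-1\iff \pi(p)\mid q+1.
\end{equation}
Every initial segment of $B_\infty$ is a subalgebra, and so, by~(b), is the set of multiples of~$2^s$. Part (b) also gives
\begin{equation}\label{reduce}
(p*q)\bmod 2^s=p'*q\qquad\text{if $p\equiv p'\!\!\pmod{2^s}$ and $0<p'\le 2^s$.}
\end{equation}

\subsection*{Subalgebras with one generator}
Let $\gen a$ be the subalgebra generated by~$a$. Define the \emph{left powers} of $a$ by $a^{(1)}=a$ and $a^{(i+1)}=a^{(i)}*a$, and let $\phi_a$ be the homomorphism $q\mapsto(a+1)*q$. If $K>a$ is a power of~$2$, then \eqref{ends} gives $(K-1)^{(i)}=K-i$ for $1\le i\le K$. Applying $\phi_a$, we get
\begin{equation}\label{powers}
a^{(i)}=\phi_a(K-i).
\end{equation}
So $\gen a$ is both the range of $\phi_a$ and the set of left powers of~$a$. Its largest element is~$a$, and each period of $\phi_a$ lists it in increasing order. Define the \emph{height} of $a$ by
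$$2^{\hgt(a)}=|\gen a|=\pi(a+1).$$
For example, $\gen{2^n-1}=B_n$, so $\hgt(2^n-1)=n$. Since $\gen{2^sw}$ consists of multiples of~$2^s$, it has at most $w+1$ elements.

A homomorphism $\psi$ defined on a subalgebra containing $a$ maps $\gen a$ onto $\gen{\psi(a)}$. Therefore
\begin{equation}\label{transport}
\hgt(\psi(a))=\hgt(a)\quad\text{and}\quad\phi_{\psi(a)}=\psi\circ\phi_a\qquad\text{if $\psi$ is strictly increasing.}
\end{equation}

\section{The structure theorem for $B_\infty$}

\begin{theorem}[Dougherty {\cite[Theorem 4.1]{DoII}}]\label{main}
Let $n$ be a power of\/~$2$, let $x$ be a multiple of\/ $2^{(m+1)n}$ of height $l\le n$, and let $y<2^n$. Put
$$a=x+2^{mn}y,\qquad c=2^{l+n}-2^n+y.$$
Then $\gen c$ is isomorphic to $\gen a$, by the map $(c+1)*i\mapsto(a+1)*i$. Explicitly, if $(c+1)*i=2^nw+y'$ with $y'<2^n$, then
$$(a+1)*i=\bigl((x+1)*w\bigr)+2^{mn}y'.$$
\end{theorem}

An \emph{$s$-block} is an interval $z+B_s$ with $2^s\mid z$. Call a subalgebra $S$ \emph{$s$-tame} if it is a union of $s$-blocks and $\pi(p)\le2^s$ for every $p\in S$ which is not a multiple of~$2^s$.

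\begin{lemma}\label{split}
If $x$ is a multiple of\/ $2^s$ lying in an $s$-tame subalgebra~$S$, then $\gen{x+2^s-1}=\gen x+B_s$. Consequently $\hgt(x+2^s-1)=\hgt(x)+s$, and
\begin{equation}\label{row}
(x+2^s)*(2^sw+t)=\phi_x(w)+t\qquad\text{for all $w$ and all $t<2^s$.}
\end{equation}
\end{lemma}

\begin{proof}
For each multiple $z$ of $2^s$ in $S$, let $\bar z=z+2^s-1$ be the top of its block. By tameness and \eqref{ends}, right multiplication by any $\bar z$ subtracts $1$ from every member of $S$ which is not a multiple of~$2^s$. In particular, $\bar z^{(2^s)}=z$.

Reduction modulo $2^s$ shows that $z*\bar x$ is the top $\bar u$ of some block in~$S$, and then
$$u=(z*\bar x)^{(2^s)}=z*\bar x^{(2^s)}=z*x.$$
Hence the left powers of $\bar x$ run down through the block of~$x$, then through the block of~$x^{(2)}$, then through that of~$x^{(3)}$, and so on. This gives $\gen{\bar x}=\gen x+B_s$, and listing this set in increasing order gives~\eqref{row}.
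\end{proof}

\begin{lemma}\label{key}
Let $n$ be a power of\/ $2$ which divides $s$ (possibly $s=0$).
\begin{enumerate}
\item[(a)] Let $S$ be a subalgebra which is a union of $s$-blocks. If every multiple of\/ $2^s$ in $S$ has height at most~$n$, then $S$ is $s$-tame.
\item[(b)] If\/ $2^s\mid x$ and $\hgt(x)\le n$, then $x$ lies in an $s$-tame subalgebra, so the conclusions of Lemma~\ref{split} hold for~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$, for all $n$ at once.

(a) Suppose not, and let $p$ be the least member of $S$ with $2^s\nmid p$ and $\pi(p)>2^s$. The homomorphism $\psi(q)=p*q$ is strictly increasing on~$B_{s+1}$. Its values are less than~$p$, and they lie in $S$ because $p-1\in S$. Let $2^\beta=\pi(p\bmod2^s)$. Then $\beta<s$, and by \eqref{reduce},
$$2^s\mid\psi(q)\iff2^\beta\mid q.$$
If $q\in B_{s+1}$ and $2^\beta\nmid q$, the minimality of $p$ gives $\pi(\psi(q))\le2^s$. Hence
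$$\psi(q*2^\beta)=\psi(q)*\psi(2^\beta)=0,$$
and so $q*2^\beta=0$. This says that \emph{$B_{s+1}$ is $\beta$-tame}. By Lemma~\ref{split}, the number $x_r=2^{\beta+r}-2^\beta$ therefore has height $\hgt(2^{\beta+r}-1)-\beta=r$ whenever $\beta+r\le s+1$.

First take $r=s+1-\beta$. Then $\psi(x_r)$ is a multiple of $2^s$ in $S$ of height~$r$, so $r\le n$. Thus $s-n<\beta<s$, and $n\nmid\beta$. Let $d$ be the largest power of $2$ dividing~$\beta$. Since $d<n$, we have $d\mid s$, and so $\beta+d\le s$.

Now take $r=d+1$. We have $\hgt(x_r)\le2d$ and $2d\mid\beta-d$, so part~(b) for $\beta-d$ shows that $q=x_r+2^{\beta-d}$ has period length $2^{r+\beta-d}=2^{\beta+1}$. But $q\in B_{s+1}$ and $2^\beta\nmid q$. This contradicts the $\beta$-tameness of~$B_{s+1}$.

(b) We use induction on $x$. For $x=0$, take $B_s$. Otherwise write $x=x_0+2^M$ with $x_0<2^M$, and note that $M\ge s$. Reduction modulo $2^M$ gives $\hgt(x_0)\le n$, so by induction $\gen{x_0}+B_s$ is a subalgebra of~$B_M$. Its preimage in $B_{M+1}$ is the subalgebra
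$$S=X+B_s,\qquad\text{where }X=\gen{x_0}\cup(\gen{x_0}+2^M).$$
The set $X$ of multiples of $2^s$ in $S$ is a subalgebra with at most $2^{n+1}$ elements. Its largest element $x$ has height at most $n$ by hypothesis. Any other element generates a subalgebra of $X$ which omits~$x$, so it too has height at most~$n$. By~(a), $S$ is $s$-tame.
\end{proof}

Since $|\gen{2^nw}|\le w+1$, a special case of (a) is that
\begin{equation}\label{initial}
\{p: p<2^{2n+1}-2^n\}\text{ is $n$-tame whenever $n$ is a power of $2$.}
\end{equation}

\begin{lemma}\label{shift}
If $n$ is a power of\/ $2$ which divides $s$, then $(2^su)*(2^sv)=2^s(u*v)$ for all $u<2^{2n}$ and all~$v$.
\end{lemma}

\begin{proof}
We use induction on $u$, the case $u=0$ being clear. Let $e=n$ if $2^n\mid u$, and $e=0$ otherwise. Then $z=u-2^e$ has height at most~$n$: in the first case it is a multiple of $2^n$ below~$2^{2n}$, and in the second case \eqref{initial} gives $\pi(u)\le2^n$. By the induction hypothesis and \eqref{transport}, $2^sz$ has the same height as~$z$, and $\phi_{2^sz}=2^s\phi_z$. Write $v=2^ew+t$ with $t<2^e$. Lemma~\ref{key}(b), used for $s+e$ and for~$e$, gives
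\[(2^su)*(2^sv)=\phi_{2^sz}(w)+2^st=2^s(\phi_z(w)+t)=2^s(u*v).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s=mn$. Since $l+n\le2n$, Lemma~\ref{shift} and the distributive law show that
$$\Phi(u)=(x+2^{s+n})*(2^su)$$
is a homomorphism on $B_{l+n}$. By Lemma~\ref{key}(b) for $s+n$,
$$\Phi(2^nw+y')=\phi_x(w)+2^sy'\qquad(w<2^l,\ y'<2^n).$$
The numbers $\phi_x(w)$ here are increasing multiples of $2^{s+n}$, the last being~$x$. So $\Phi$ is strictly increasing and $\Phi(c)=a$. Hence $\Phi$ maps $\gen c$ isomorphically onto $\gen a$, and \eqref{transport} gives $\phi_a=\Phi\circ\phi_c$, which is the required formula.
\end{proof}

\section{Translation to critical points}

Let $\mathcal A_j$ be the algebra generated by $j$ under application, and let $\gamma_0<\gamma_1<\cdots$ be the critical points of its members. Write $j_{(r)}$ for the $r$th left power of~$j$. Laver~\cite{Laver} proved that there is a homomorphism $k\mapsto k_L$ from $\mathcal A_j$ to $B_L$ sending $j$ to $2^L-1$, and that $\crit k\ge\gamma_L$ if and only if $k_L=0$. Note that $(j_{(r)})_L=2^L-r$ for $1\le r\le2^L$. As in~\cite{DoII}, $k\bmod2^L$ denotes the least nonnegative residue of $-k_L$ modulo~$2^L$.

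Let $\nu(q)$ be the exponent of $2$ in~$q$, with $\nu(0)=\infty$, and put
$$p[i]=\nu(p*2^i),\qquad p[\infty]=\infty.$$
For $p>0$, the value $p[i]$ is finite exactly when $2^i<\pi(p)$. The next lemma is standard.

\begin{lemma}\label{rules}
\leavevmode
\begin{enumerate}
\item[(a)] $\nu(p*q)=p[\nu(q)]$, and $(p*q)[p[i]]=p[q[i]]$.
\item[(b)] If $p[i]$ is finite, then $p[i]<p[i+1]$.
\item[(c)] For $p>0$, each $1$ bit of $p*q$ is also a $1$ bit of $p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{reduce} and \eqref{ends}, the $q$ with $2^r\mid p*q$ are the multiples of some power of~$2$. This gives the first formula in~(a). The second follows by applying $\nu$ to $(p*q)*(p*2^i)=p*(q*2^i)$.

Given $r$, choose $p'\equiv p\pmod{2^{r+1}}$ with $0<p'\le2^{r+1}$. If $p[i]=r$, then $p'*0$, $p'*2^i$ and $p'*2^{i+1}$ all lie in $\{0,2^r\}$. So $\pi(p')\le2^{i+1}$, which gives~(b). Finally, $(p*q)\bmod2^{r+1}\le p'-1=(p-1)\bmod2^{r+1}$, which gives~(c) for bit number~$r$.
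\end{proof}

Since $k(\gamma_i)=\crit(kj_{(2^i)})$, we have, for $i<L$ and $r\le L$,
\begin{equation}\label{dict}
\crit k\ge\gamma_r\iff\nu(k_L)\ge r,\qquad\quad k(\gamma_i)\ge\gamma_r\iff k_L[i]\ge r.
\end{equation}
Without large cardinals, one replaces $\mathcal A_j$ by the free left-distributive algebra on $j$ and takes \eqref{dict} as a definition~\cite{DJ,DoII}. What follows holds in either setting.

Write $q\colon\alpha\mapsto\alpha'\mapsto\alpha''$ if $\nu(q)=\alpha$, $q[\alpha]=\alpha'$ and $q[\alpha']=\alpha''$. If moreover $q<2^L$ and $\alpha<\alpha'<\alpha''<L$, then by \eqref{dict} the critical sequence of $j_{(2^L-q)}$ begins $\gamma_\alpha,\gamma_{\alpha'},\gamma_{\alpha''}$.

\section{Column 1}

\begin{theorem}[Dougherty {\cite[Theorem 3.1]{DoII}}]
Let $N$ be a power of\/~$2$.
\begin{enumerate}
\item[(a)] If $d<N$ is a power of\/~$2$, then the critical sequence of some member of $\mathcal A_j$ begins $\gamma_{N-2d},\gamma_{N-d},\gamma_N$.
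\item[(b)] If $k\bmod2^N\ne0$, then $k(\gamma_N)\ge\gamma_{2N}$. The inequality is strict if in addition $k\bmod2^{2N}>2^N$.
\item[(c)] The critical sequence of $j_{(2^N-1)}$ begins $\gamma_0,\gamma_N,\gamma_{2N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d$ be any power of~$2$, let $2d\mid\alpha$, and put $x=2^{\alpha+d}(2^{d+1}-1)$. By Lemma~\ref{shift}, $x$ has height $d+1\le2d$, and $\phi_x(w)=2^{\alpha+d}w$ for $w<2^{d+1}$. So Lemma~\ref{key}(b), with $w=1$ and $w=2^d$ in~\eqref{row}, gives
\begin{equation}\label{witness}
x+2^\alpha\colon\ \alpha\mapsto\alpha+d\mapsto\alpha+2d.
\end{equation}
Take $\alpha=N-2d$ for~(a), and $\alpha=0$, $d=N$, $L=2N+1$ for~(c). For~(b), apply \eqref{initial} to $k_{2N}$, or to $k_{2N+1}$ under the additional hypothesis.
\end{proof}

\section{Column 2}

The arguments of this section are adapted from \cite[\S7]{DoII}. We begin with a counting form of Lemma~7.1 there, which lets us treat the strict and weak inequalities together.

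\begin{lemma}\label{gaps}
If $p,i\ge1$ and $p[i+1]$ is finite, then $p-1$ has at least $p[1]-p[0]$ bits equal to $1$ in the positions from $p[i]$ to $p[i+1]-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{shift} with $n=1$, the odd number $q=3\cdot2^i+1$ has $q[0]=i$ and $q[1]=i+1$. So $c=p*q$ satisfies $\nu(c)=p[0]$, $c[p[0]]=p[i]$ and $c[p[1]]=p[i+1]$. The numbers $c[r]$ with $p[0]\le r<p[1]$ are therefore distinct positions in the stated range. By Lemma~\ref{rules}(c), $c-1$ has a $1$ in each of them. These positions exceed $\nu(c)$, so the same is true of~$c$, and hence of $p-1$.
\end{proof}

\begin{theorem}[Dougherty {\cite[Theorem 7.2]{DoII}}]
Let $N=2^{2^n}$.
\begin{enumerate}
\item[(a)] If $D=2^{2^m}$ with $m<n$, then the critical sequence of some member of $\mathcal A_j$ begins $\gamma_{N/D^2},\gamma_{N/D},\gamma_N$.
\item[(b)] If $N\mid s$ and $k\bmod2^{s+N}=2^sx+2^s-1$ with $1\le x<2^N-1$, then $k(\gamma_N)\ge\gamma_{s+N^2}$. The inequality is strict if in addition $k\bmod2^{s+N^2}>2^{s+N}$.
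\item[(c)] The critical sequence of $j_{(2^N-2)}$ begins $\gamma_1,\gamma_N,\gamma_{N^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is empty for $n=0$. Assuming (a) for~$n$, we prove (b) and (c) for~$n$, and then (a) for $n+1$.

\smallskip
\noindent\textbf{Claim.} \emph{If $N\mid s$, $b\equiv2^sy\pmod{2^{s+N}}$ with $0<y<2^N-1$, and $\hgt(b)>N$, then $b\ge2^{s+N^2+1}-2^{s+N}$.}
\smallskip

Fix $s$, let $b$ be the least number satisfying these hypotheses, and put $p=b+1$. Then $p[0]=\nu(b)=s+\nu(y)$, and $p[N]$ is finite. Let $\beta=\hgt(y)$, so that $1\le\beta<N$. Lemma~\ref{shift} gives $\hgt(2^sy)=\beta$, so by \eqref{reduce} we have $p[i]<s+N$ exactly when $i<\beta$.

Suppose that $y>1$. Consider the following intervals $(\alpha,\alpha']$: the interval $(0,1]$; the intervals $(N/D^2,N/D]$ with $D$ as in~(a); and the intervals $(N-2d,N-d]$ with $d\le N/4$ a power of~$2$. They cover $(0,N-1]$, so one of them contains~$\beta$. For this interval, (a) or \eqref{witness} supplies $q$ with $\nu(q)=\alpha$ and $q[\alpha']\le N$.

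We have $p[\alpha]>s$. This is clear if $\alpha>0$. If $\alpha=0$, then $\beta=1$, so $y*y=0$ and $\pi(y)\mid y$. Since $\pi(y)>1$, it follows that $y$ is even and $p[0]>s$. Thus $c=p*q$ satisfies $s<\nu(c)<s+N$, and
$$c[s+N]\le c[p[\alpha']]=p[q[\alpha']]\le p[N]<\infty.$$
So $\pi(c)>2^{s+N}$, and Lemma~\ref{key}(b) forces $\hgt(c-2^s)>N$. The bounds on $\nu(c)$ show that $c-2^s$ also satisfies a congruence of the required form. As $c-2^s<b$, this contradicts the choice of~$b$.

Therefore $y=1$, so $p[0]=s$ and $p[1]\ge s+N$. Apply Lemma~\ref{gaps} for $1\le i<N$, and count also the bit in position $p[N]$. This shows that $b$ has at least $N(N-1)+1$ ones in positions $s+N$ and above, which proves the Claim.

For (b), let $L=s+N^2$, or $L=s+N^2+1$ under the additional hypothesis. Then $b=k_L-1$ satisfies the congruence in the Claim with $y=2^N-1-x$, and it is smaller than the bound there. So $\hgt(b)\le N$, which gives $k(\gamma_N)\ge\gamma_L$.

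For (c), let $L=N^2+1$ and $b=2^L-2^N+1$. For $u<2^N$ with binary expansion $\sum u_i2^i$, put
$$h(u)=2^{N^2}+(2^N-1)\sum u_i2^{Ni},$$
so that $b=h(2^N-2)+1$. Fix $u$ with $0<u\le2^N-2$, and let $a=h(u)$ and $s=N\nu(u)$. Then $a=z+2^s(2^N-1)$ with $2^{s+N}\mid z$. For $0<y<2^N-1$ we have $z+2^sy<2^L-2^N$, so $\hgt(z+2^sy)\le N$ by the Claim. As $a/2^s\equiv-1\pmod{2^N}$, Lemma~\ref{key}(b) gives
$$(z+2^s(y+1))*a=\phi_{z+2^sy}(a/2^s)=z+2^sy.$$
Hence, by \eqref{powers},
$$(h(u)+1)*b=a^{(2^N-1)}=z+2^s=h(u-1)+1.$$
Iterating, we get $b^{(2^N-1)}=2^{N^2}+1$. The next left power of $b$ is still nonzero, because $b$ is odd. So $\gen b$ has at least $2^N$ nonzero elements, and $\hgt(b)>N$.

Now let $p=b+1=(j_{(2^N-2)})_L$. Since $0<p*2^N<2^L$, we have $p[N]\le N^2$. Since $p\equiv2\pmod{2^N}$, we have $\nu(p)=1$, $p[0]=0$ and $p[1]\ge N$. Lemma~\ref{gaps} gives $p[i+1]-p[i]\ge N$ for $1\le i<N$, so $p[i]=Ni$ for all $i\le N$. In particular $p\colon1\mapsto N\mapsto N^2$, which is~(c).

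This is also the case $m=n$ of (a) for $n+1$. For $m<n$, take $q\colon N/D^2\mapsto N/D\mapsto N$. Then Lemma~\ref{rules}(a) gives $p*q\colon N^2/D^2\mapsto N^2/D\mapsto N^2$.
\end{proof}

\section{Conclusion}

The structure theorem and the theorem on column~1 both come from the bound on period lengths in Lemma~\ref{key}(a). Column~2 still needs a descent of its own, and it would be interesting to obtain it from a bound of the same kind. We have not addressed the conjectured third column \cite[Conjecture~8.1]{DoII}. Elementary arguments cannot be expected to finish the whole program: according to a recent preprint of Qi~\cite{Qi}, the function counting critical points dominates every computable function that is provably total in Peano Arithmetic.

\begin{thebibliography}{9}

\bibitem{Biane} P. Biane, \emph{Laver tables and combinatorics}, S\'em. Lothar. Combin. \textbf{80} (2019), Article B80c; arXiv:1810.00548.

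\bibitem{Deh} P. Dehornoy, \emph{Elementary embeddings and algebra}, Handbook of Set Theory, Springer, 2010.

\bibitem{DoI} R. Dougherty, \emph{Critical points in an algebra of elementary embeddings}, Ann. Pure Appl. Logic \textbf{65} (1993), 211--241.

\bibitem{DoII} R. Dougherty, \emph{Critical points in an algebra of elementary embeddings, II}, Logic: From Foundations to Applications, Oxford Univ. Press, 1996; arXiv:math/9503204.

\bibitem{DJ} R. Dougherty and T. Jech, \emph{Finite left-distributive algebras and embedding algebras}, Adv. Math. \textbf{130} (1997), 201--241.

\bibitem{DrI} A. Dr\'apal, \emph{Homomorphisms of primitive left distributive groupoids}, Comm. Algebra \textbf{22} (1994), 2579--2592.

\bibitem{DrII} A. Dr\'apal, \emph{Persistence of cyclic left distributive algebras}, J. Pure Appl. Algebra \textbf{105} (1995), 137--165.

\bibitem{Laver} R. Laver, \emph{On the algebra of elementary embeddings of a rank into itself}, Adv. Math. \textbf{110} (1995), 334--346.

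\bibitem{Qi} R. Qi, \emph{Notes on Laver tables}, arXiv:2501.06733, version of July 2026.

\end{thebibliography}

\end{document}
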